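\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{\bf Multi-bump solutions for sublinear elliptic equations\\ by convex minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of C.~Zhang and X.~Zhang on the equation
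\[
-\Delta v-K(x)v+|v|^{q-2}v=0\quad\text{in }\R^N,\qquad 1<q<2,\quad N\ge2 .
\]
Suppose that $K$ is bounded above, tends to $1$ from below at infinity, and is close to $1$ in the uniformly local $L^p$ norm, with $p>N/2$. Then there are nonnegative solutions with any prescribed number of bumps, finite or infinite. We make the energy strongly convex by means of an obstacle and a quadratic penalty, and we maximize its minimum over the heights and centers of the bumps. One inequality, obtained by removing a bump, shows both that the maximum is attained and that each bump is close to the ground state, uniformly in the number of bumps.
\end{abstract}

\section{Introduction and main results}

This paper concerns nonnegative solutions of
\begin{equation}\label{eq}
\begin{cases}
-\Delta v-K(x)v+|v|^{q-2}v=0&\text{in }\R^N,\\
v(x)\to0&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $1<q<2$, $N\ge2$, and no symmetry is required of $K$. The equation governs self-similar blow-up for the porous medium equation $u_t=\Delta u^m+K(x)u^m$ with $m=1/(q-1)$. For $K\equiv1$ and compactly supported data, Cort\'azar, del Pino and Elgueta \cite{CPE98,CPE02} showed that blow-up occurs on finitely many balls. After a change of variables, the profile in each ball is the ground state of
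\begin{equation}\label{lim}
-\Delta w-w+w^{q-1}=0\quad\text{in }\R^N .
\end{equation}
Here a ground state is a nonnegative solution that tends to zero at infinity and whose positivity set is nonempty and connected. We use the following known facts; see \cite{CPE02,CEF,Gui,ITWZ,ST}, and also \cite[Section 2]{ZZ2} for (ii). Write $X_q=H^1(\R^N)\cap L^q(\R^N)$ and $B_s=B(0,s)$.

\begin{lemma}\label{ground}
Up to translations, \eqref{lim} has exactly one ground state $w$, and it has these properties.
\begin{enumerate}
\item $w\in C^2(\R^N)$ is radial, $\supp w=\overline{B_R}$ for some $R>0$, and $w$ is strictly decreasing in $|x|\in[0,R]$.
\item $w(x)\le C(R-|x|)^{2/(2-q)}$ in $B_R$.
\item $w$ has least energy, in the sense that
$\|\nabla u\|_2^2-\|u\|_2^2+\|w\|_q^{q-2}\|u\|_q^2\ge0$ for all $u\in X_q$, with equality for $u=w$.
\item If $\phi\in H^1(B_R)$, $\int_{B_R}w^{q-2}\phi^2<\infty$ and $-\Delta\phi-\phi+(q-1)w^{q-2}\phi=0$ in $B_R$, then $\phi=a\cdot\nabla w$ for some $a\in\R^N$.
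\end{enumerate}
\end{lemma}

\noindent For completeness, the appendix derives (iii) and (iv) from uniqueness, (i) and (ii).

The superlinear counterpart of \eqref{eq} is $-\Delta u+a(x)u=u^s$ with $s>1$ subcritical. Its multi-bump solutions were found by Coti Zelati and Rabinowitz \cite{CR} for periodic $a$ and by Wei and Yan \cite{WY} for radial $a$. Cerami, Passaseo and Solimini \cite{CPS13,CPS15} dispensed with symmetry by a max--min method, and Ao and Wei \cite{AW} did so by a Lyapunov--Schmidt reduction. For \eqref{eq} the linearization is singular where the solution vanishes. C.~Zhang and X.~Zhang \cite{ZZ} overcame this difficulty under the following assumptions:
\begin{enumerate}
\item[(K1)] $K\in L^p_{loc}(\R^N)$ for some $p>N/2$;
\item[(K2)] $K\le a_1$ for some constant $a_1>0$;
\item[(K3)] $K(x)\to1$ as $|x|\to\infty$;
\item[(K4)] $\{x: K(x)\ge1\}$ is bounded.
\end{enumerate}
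Put $\|K-1\|_{p,loc}=\sup_y\|K-1\|_{L^p(B(y,1))}$. Our purpose is to give a simpler proof of their results, which we state as follows.

\begin{theorem}\label{T1}
There is $\alpha_0=\alpha_0(N,p,q,a_1)>0$ such that \eqref{eq} has infinitely many nonnegative solutions whenever (K1)--(K4) hold and $\|K-1\|_{p,loc}\le\alpha_0$.
\end{theorem}

The solutions can be described uniformly in the number of bumps.

\begin{theorem}\label{T2}
For each $\eta>0$ there is $\alpha_\eta=\alpha_\eta(N,p,q,a_1)>0$ with the following property. If (K1)--(K4) hold and $\|K-1\|_{p,loc}\le\alpha_\eta$, then for every $k\ge1$ there are points $x_1,\dots,x_k$ and a nonnegative continuous solution $u\in X_q$ of \eqref{eq} such that
\begin{equation}\label{shape}
|x_i-x_j|\ge2R-\eta\ \ (i\ne j),\qquad
\supp u\subset\bigcup_j\overline{B(x_j,R+\eta)},\qquad
\Big\|u-\max_j w(\cdot-x_j)\Big\|_\infty\le\eta .
\end{equation}
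\end{theorem}

\begin{theorem}\label{T3}
Under the hypotheses of Theorem \ref{T2}, there are also an infinite sequence $(x_j)_{j\ge1}$ and a nonnegative continuous solution $u\in H^1_{loc}(\R^N)$ of the differential equation in \eqref{eq} that satisfy \eqref{shape}.
\end{theorem}

These statements contain the asymptotic ones in \cite{ZZ}. Indeed, if $\|K_n-1\|_{p,loc}\to0$ with $a_1$ fixed, we can apply them for large $n$ with some $\eta_n\to0$ and put $R_n=R+2\eta_n$. For every $k\le\infty$, the resulting solution $u^n$ is supported in $\bigcup_jB(x_j^n,R_n)$, its centers are at least $2R-\eta_n$ apart, and
\[
\sup_j\|u^n(\cdot+x_j^n)-w\|_{L^\infty(B_{R_n})}\le\eta_n+w(R-3\eta_n)\to0 .
\]

The proof in \cite{ZZ} minimizes the energy on a Nehari-type set with prescribed local barycenters, in a truncated domain. Stability estimates in region-wise norms are then needed to control the supports and to show that the Lagrange multipliers vanish. We use a different minimization problem. Given heights $t_j$ and centers $x_j$, we minimize over the convex set
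\[
0\le u\le\max_jw(\cdot-x_j)+\e ,
\]
after adding to the energy a quadratic penalty with $N+1$ terms per bump. The second derivative of $s^q/q$ decreases in $s$, so the obstacle bounds it from below, and its singularity at $s=0$ only helps. The problem is therefore strongly convex, with a modulus independent of $k$.

We then maximize the minimum value over all heights and centers. At a maximum point, deleting one bump and putting back an exact ground state raises the energy by at most $C\|K-1\|_{p,loc}$. By strong convexity, that bump was already close to the ground state. Thus uniformity in $k$ follows from maximality, and no stability estimate for the equation is required. Finally, differentiating the explicit penalty in $t_j$ and $x_j$ shows that it vanishes.

Several ingredients are borrowed. The max--min scheme, the induction by adding a distant bump, and the use of $u\vee v$ as a competitor come from \cite{CPS13} and \cite{ZZ}. The argument of Section \ref{S6} follows \cite{CPS15} and \cite[Section 6]{ZZ}. Minimizing in the convex directions and maximizing in the remaining ones is the idea of saddle point reduction \cite{Am,CL}. Convexification by a quadratic penalty is familiar from optimization \cite{He}, and the barrier in Lemma \ref{sub} is classical \cite{Di}. The contribution here is the choice of the convex problem and the use of its modulus of convexity in Lemma \ref{remove}.

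The paper is organized as follows. Section \ref{S2} proves a coercivity inequality for one bump, and Section \ref{S3} sets up the convex problem. In Section \ref{S4} we maximize over configurations. Section \ref{S5} proves Theorems \ref{T1} and \ref{T2}, and Section \ref{S6} proves Theorem \ref{T3}.

\begin{notation}
We write $\alpha=\|K-1\|_{p,loc}$, $u\vee v=\max\{u,v\}$, $u\wedge v=\min\{u,v\}$ and $u^+=u\vee0$. The norm of $L^s(\R^N)$ is $\|\cdot\|_s$, and $w(s)$ is the value of $w$ on $|x|=s$. We may assume $p<\infty$ and $\alpha\le1$. Note that $a_1\ge1$ by (K3). The positive constants $c,C$ depend only on $N,p,q,a_1$ and the number $\e$ fixed at the end of Section \ref{S2}. The phrase ``for small $\alpha$'' refers to a threshold with the same dependence. In particular, none of these depends on $K$ or on the number of bumps.
\end{notation}

\section{Preliminary results}\label{S2}

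In this section we record some properties of the energy and choose the constants of the construction. On $X_q$ define
\[
I(u)=\frac12\int\big(|\nabla u|^2-Ku^2\big)+\frac1q\int|u|^q .
\]
Let $I^\infty$ be the same functional with $K\equiv1$, and let $m_0=I^\infty(w)$. The H\"older and Sobolev inequalities on unit balls give
\begin{equation}\label{form}
\int|K-1|\phi^2\le C\alpha\|\phi\|_{H^1}^2 ,
\end{equation}
so $I$ is of class $C^1$. It satisfies
\begin{equation}\label{lattice}
I(|u|)=I(u),\qquad I(u\vee v)+I(u\wedge v)=I(u)+I(v).
\end{equation}
Testing \eqref{lim} with $w$ gives
\begin{equation}\label{height}
I^\infty(tw)=\Big(\frac{t^q}q-\frac{t^2}2\Big)\|w\|_q^q\le m_0-c(t-1)^2\qquad\text{for }\tfrac12\le t\le\tfrac32 .
\end{equation}

In $B_R$ put $V=(q-1)w^{q-2}$, and let
\[
\cH=\Big\{\phi\in H^1(B_R):\int_{B_R}V\phi^2<\infty\Big\},\qquad
Q(\phi,\psi)=\int_{B_R}\nabla\phi\cdot\nabla\psi+(V-1)\phi\psi .
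\]
By Lemma \ref{ground}(ii), $V\ge c(R-|x|)^{-2}$. The usual cut-off near $\partial B_R$ therefore shows that $C_0^\infty(B_R)$ is dense in $\cH$. Integrating by parts against $(w^{q-1}-s)^+$ and letting $s\downarrow0$, we also get
\begin{equation}\label{neg}
\int w^{q-1}\Delta w=-\int_{B_R}V|\nabla w|^2<0 .
\end{equation}

\begin{lemma}\label{second}
If $\phi\in\cH$, $\int w^{q-1}\phi=0$ and $Q(\phi,\phi)\le0$, then $Q(\phi,\psi)=0$ for all $\psi\in\cH$.
\end{lemma}

\begin{proof}
Insert $u=w+s\psi$, with $\psi\in C_0^\infty(B_R)$, in Lemma \ref{ground}(iii) and differentiate twice at $s=0$. This gives
\[
Q(\psi,\psi)+(2-q)\|w\|_q^{-q}\Big(\int w^{q-1}\psi\Big)^2\ge0 .
\]
By density this quadratic form is nonnegative on $\cH$. It vanishes at $\phi$, so the Cauchy--Schwarz inequality gives the claim.
\end{proof}

The next lemma imposes no boundary condition on $\phi$. This will allow us to sum it over disjoint balls without cut-off functions.

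\begin{lemma}\label{core}
There are $r\in(0,R)$, $c_0\in(0,1]$ and a radial function $\rho\in C_0^\infty(B_r)$ such that
\begin{equation}\label{choice}
(q-1)(2w(r))^{q-2}\ge2a_1,\qquad \int\rho w\ne0,\qquad\int\rho\Delta w\ne0,
\end{equation}
and, for all $\phi\in H^1(B_r)$,
\begin{equation}\label{coer}
\int_{B_r}\big(|\nabla\phi|^2+(V-1)\phi^2\big)+\Big|\int\rho\phi\Big|^2+\Big|\int\rho\nabla\phi\Big|^2\ge c_0\int_{B_r}\phi^2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $r_n\uparrow R$ and radial $\rho_n\in C_0^\infty(B_{r_n})$ with $\rho_n\to w^{q-1}$ in $L^2$. We claim that $r=r_n$, $\rho=n\rho_n$, $c_0=1/n$ will do for large $n$. Condition \eqref{choice} holds because of \eqref{neg} and $w(r_n)\to0$.

If \eqref{coer} fails along a subsequence, there are $\phi_n\in H^1(B_{r_n})$ with $\|\phi_n\|_{L^2(B_{r_n})}=1$ and
\[
\int_{B_{r_n}}\big(|\nabla\phi_n|^2+V\phi_n^2\big)+n^2\Big|\int\rho_n\phi_n\Big|^2+n^2\Big|\int\rho_n\nabla\phi_n\Big|^2\le1+\frac1n .
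\]
We may assume $\phi_n\rightharpoonup\phi$ in $H^1(B_s)$ for each $s<R$. Extend $\phi_n$ and $\nabla\phi_n$ by zero. Since $\int_{|x|>s}\phi_n^2\le2/V(s)$, and $V(s)\to\infty$ as $s\uparrow R$, we have $\phi_n\to\phi$ in $L^2(B_R)$. The extended gradients converge weakly to $\nabla\phi$ in $L^2(B_R)$. Hence $\phi\in\cH\setminus\{0\}$ and
\[
Q(\phi,\phi)\le0,\qquad\int w^{q-1}\phi=0,\qquad\int w^{q-1}\nabla\phi=0 .
\]
By Lemmas \ref{second} and \ref{ground}(iv), $\phi=a\cdot\nabla w$. By radial symmetry the last identity then reads $\frac aN\int w^{q-1}\Delta w=0$. So $a=0$ by \eqref{neg}, a contradiction.
\end{proof}

We fix $r,\rho,c_0$ from now on and put $\delta=w(r)$ and $\ell=\int\rho w$. By \eqref{choice},
\begin{equation}\label{small}
(q-1)s^{q-2}\ge2\quad\text{and}\quad s^{q-1}\ge2a_1s\qquad\text{for }0<s\le2\delta .
\end{equation}
Consequently
\begin{equation}\label{pos}
I(v)\ge\tfrac12\|v\|_{H^1}^2\qquad\text{if }v\in X_q,\ 0\le v\le2\delta .
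\end{equation}
Let $\beta=2/(2-q)$, and choose $\kappa>0$ so that $\zeta(x)=\kappa|x|^\beta$ solves $\Delta\zeta=\frac12\zeta^{q-1}$. Explicitly, $2\beta(\beta+N-2)\kappa^{2-q}=1$. Finally, fix any $\e>0$ so small that
\begin{equation}\label{eps}
\e\le\min\Big\{\frac\delta2,\frac{R-r}2,\kappa\Big\},\qquad (q-1)(w+\e)^{q-2}\ge V-\frac{c_0}2\ \text{ in }\overline{B_r},
\end{equation}
and set
\[
\tau=\e/w(0)<\tfrac12,\qquad d=(\e/\kappa)^{1/\beta}\le1 .
\]

\section{Local convexity estimates}\label{S3}

Here we attach a convex minimization problem to each configuration of bumps and locate the support of its minimizer. Let $\cK_k$ be the closed set of all $z=((t_j,x_j))_{j=1}^k\in(\R\times\R^N)^k$ such that
\[
|t_j-1|\le\tau,\qquad|x_i-x_j|\ge R+r\quad(i\ne j).
\]
For $z\in\cK_k$ put
\[
w_j=w(\cdot-x_j),\qquad W_z=\max_jw_j,\qquad D_j=\overline{B(x_j,r)} .
\]
We allow the empty configuration: $\cK_0=\{\emptyset\}$ and $W_\emptyset=0$. The \emph{cores} $D_j$ are disjoint, and $W_z\le\delta$ outside their union. For $i\ne j$ we have $w_i=0$ on $D_j$ and $w_i\le\delta$ on $\supp w_j$. Define
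\begin{gather*}
\cC_z=\{u\in X_q:0\le u\le W_z+\e\},\\
P_z(u)=\frac12\sum_{j=1}^k\Big(\big|(\rho*u)(x_j)-\ell t_j\big|^2+\big|\nabla(\rho*u)(x_j)\big|^2\Big),\\
J_z=I+P_z,\qquad\mu(z)=\inf_{\cC_z}J_z .
\end{gather*}
The $j$th term of $P_z(u)$ depends only on the restriction of $u$ to $D_j$. It vanishes if $u=t_jw_j$ there.

\begin{proposition}\label{convex}
For small $\alpha$, all $z\in\cK_k$ and all $u,v\in\cC_z$,
\begin{equation}\label{sc}
J_z(v)\ge J_z(u)+J_z'(u)(v-u)+c\|v-u\|_{H^1}^2 .
\end{equation}
Moreover, $\mu(z)$ is attained at a unique $u_z\in\cC_z$, and
\begin{equation}\label{gap}
J_z(v)\ge\mu(z)+c\|v-u_z\|_{H^1}^2\qquad\text{for all }v\in\cC_z .
\end{equation}
The function $\mu$ is upper semicontinuous on $\cK_k$.
\end{proposition}

\begin{proof}
Put $\phi=v-u$ and $b=(q-1)(W_z+\e)^{q-2}$. For each $x$, the function $s\mapsto s^q/q-b(x)s^2/2$ is convex on $[0,W_z(x)+\e]$. Therefore
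\[
2\big(J_z(v)-J_z(u)-J_z'(u)\phi\big)\ge E-\int(K-1)\phi^2,
\]
where
\[
E=\int\big(|\nabla\phi|^2+(b-1)\phi^2\big)+\sum_j\Big(|(\rho*\phi)(x_j)|^2+|\nabla(\rho*\phi)(x_j)|^2\Big).
\]
On $D_j$ we have $b\ge V(\cdot-x_j)-c_0/2$ by \eqref{eps}. Outside the cores we have $b\ge2$ by \eqref{small}. Applying \eqref{coer} on each core gives $E\ge\frac{c_0}2\|\phi\|_2^2$. Since also $E\ge\|\nabla\phi\|_2^2-\|\phi\|_2^2$, we get $E\ge c\|\phi\|_{H^1}^2$. Now \eqref{sc} follows from \eqref{form}.

By \eqref{sc} with $u=0$, sublevel sets of $J_z$ in $\cC_z$ are bounded in $H^1$, and then also in $L^q$. As $J_z$ is continuous and convex on a closed convex subset of the reflexive space $X_q$, it has a minimizer $u_z$. Since $J_z'(u_z)(v-u_z)\ge0$ for $v\in\cC_z$, we obtain \eqref{gap} and uniqueness.

For $0<s<1$, the function $(1-s)u_z$ belongs to $\cC_{\tilde z}$ as soon as $\|W_{\tilde z}-W_z\|_\infty\le s\e$. Hence $\limsup_{\tilde z\to z}\mu(\tilde z)\le J_z((1-s)u_z)$. Letting $s\to0$ proves upper semicontinuity.
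\end{proof}

From now on $\alpha$ is small enough for Proposition \ref{convex} to hold. Its proof does not use (K4), so it also applies to $K\equiv1$.

\begin{lemma}\label{sub}
The minimizer $u=u_z$ satisfies, weakly,
\begin{equation}\label{subs}
-\Delta u\le C\ \text{ in }\R^N,\qquad\Delta u\ge\tfrac12u^{q-1}\ \text{ in }\R^N\setminus\bigcup_jD_j .
\end{equation}
Moreover, $\supp u\subset\bigcup_j\overline{B(x_j,R+d)}$.
\end{lemma}

\begin{proof}
Let $0\le\psi\in C_0^\infty(\R^N)$. For small $s>0$, the function $v=|u-s\psi|$ lies in $\cC_z$ and satisfies $|v-u|\le s\psi$. Since $u$ and $v$ are bounded by $w(0)+\e$, \eqref{lattice} gives
\[
0\le J_z(v)-J_z(u)\le I(u-s\psi)-I(u)+Cs\sum_j\int_{D_j}\psi .
\]
Dividing by $s$ and letting $s\to0$, we find $-\Delta u+u^{q-1}\le a_1u+C\sum_j\mathbf 1_{D_j}$. Outside the cores $u\le2\delta$, so \eqref{subs} follows from \eqref{small}. In particular $u+C|x|^2$ is subharmonic. We always use the upper semicontinuous representative of $u$, whose value at a point is the limit of its averages over small balls.

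Suppose $|y-x_j|>R+d$ for all $j$. On $B(y,d)$ we have $u\le\e=\kappa d^\beta$. Thus, with $\zeta_y=\zeta(\cdot-y)$, the function $(u-\zeta_y)^+$ belongs to $H_0^1(B(y,d))$. Testing $\Delta(u-\zeta_y)\ge\frac12(u^{q-1}-\zeta_y^{q-1})$ with it gives $u\le\zeta_y$ in $B(y,d)$. Hence $u(y)=0$.
\end{proof}

\section{Configurations with finitely many bumps}\label{S4}

We now compare the values of $\mu$ on configurations that differ by one bump, and deduce that $\mu$ attains its supremum on each $\cK_k$.

\subsection{Removing and adding a bump}

Let $z^j\in\cK_{k-1}$ be obtained from $z\in\cK_k$ by deleting $(t_j,x_j)$. Put
\[
e_j(z)=|t_j-1|+\|w_j(u_z-w_j)\|_2,\qquad h(y)=2\int|K-1|\,w(\cdot-y)^2 .
\]
By \eqref{form} and (K3), $h\le C\alpha$ and $h(y)\to0$ as $|y|\to\infty$. The following inequality is the key to the proof.

\begin{lemma}\label{remove}
For every $z\in\cK_k$ and every $j$,
\begin{equation}\label{key}
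\mu(z)+c\,e_j(z)^2\le\mu(z^j)+m_0+h(x_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=u_{z^j}$ and $g=t_jw_j$. Since $\tau w(0)=\e$, we have $f\vee g\in\cC_z$. On $D_j$ we have $f\le\e\le\delta/2\le g$, and on the other cores $g=0$. Hence $P_z(f\vee g)=P_{z^j}(f)$. On $\supp g$ we have $f\le2\delta$, so \eqref{pos} applies to $f\wedge g$. By \eqref{gap}, \eqref{lattice}, \eqref{height} and \eqref{pos},
\begin{align*}
\mu(z)+c\|u_z-f\vee g\|_2^2&\le J_z(f\vee g)=\mu(z^j)+I(g)-I(f\wedge g)\\
&\le\mu(z^j)+m_0-c(t_j-1)^2+h(x_j)-\tfrac12\|f\wedge g\|_2^2 .
\end{align*}
Next, $g\,(f\vee g-g)\le2\delta\,(f\wedge g)$ pointwise. Indeed, the left side vanishes unless $f>g>0$, and in that case $f\wedge g=g$ and $f-g\le2\delta$. Therefore
\[
w_j|u_z-w_j|\le C\big(|u_z-f\vee g|+f\wedge g+|t_j-1|w_j\big).
\]
Taking $L^2$ norms and using the previous estimate gives \eqref{key}.
\end{proof}

Put $R_1=R+1$. We call a point $y$ \emph{remote} if $K<1$ in $B(y,R_1)$. By (K4), all points outside some ball are remote.

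\begin{lemma}\label{add}
If $y$ is remote, then $\gamma(y):=\mu((1,y))-m_0>0$. If, in addition, all centers of $z\in\cK_{k-1}$ lie outside $\overline{B(y,2R_1)}$, then the configuration $\hat z\in\cK_k$ obtained by appending $(1,y)$ to $z$ satisfies
\[
\mu(\hat z)\ge\mu(z)+m_0+\gamma(y).
\]
\end{lemma}

\begin{proof}
Let $u=u_{(1,y)}$, which is supported in $\overline{B(y,R_1)}$ by Lemma \ref{sub}. The function $w(\cdot-y)$ is a critical point of $I^\infty+P_{(1,y)}$ with value $m_0$. So \eqref{sc} with $K\equiv1$ gives
\[
\mu((1,y))\ge m_0+c\|u-w(\cdot-y)\|_{H^1}^2+\frac12\int(1-K)u^2 .
\]
The last two terms are nonnegative and cannot both vanish. Hence $\gamma(y)>0$.

By Lemma \ref{sub}, $u_{\hat z}=f+g$, where $g$ is supported in $\overline{B(y,R_1)}$ and $f$ in the union of the other balls $\overline{B(x_j,R_1)}$. These two sets are disjoint, so $f\in\cC_z$, $g\in\cC_{(1,y)}$, and
\[
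\mu(\hat z)=J_z(f)+J_{(1,y)}(g)\ge\mu(z)+\mu((1,y)).\qedhere
\]
\end{proof}

\subsection{Maximal configurations}

Let $\mu_k=\sup_{\cK_k}\mu$. We call $z\in\cK_k$ \emph{maximal} if $\mu(z)=\mu_k$.

\begin{proposition}\label{max}
For every $k\ge1$ there is a maximal $z\in\cK_k$. Every such $z$ satisfies
\begin{equation}\label{close}
e_j(z)\le C\sqrt\alpha\qquad\text{for }j=1,\dots,k .
\end{equation}
\end{proposition}

\begin{proof}
The value $\mu_0$ is trivially attained. Suppose that $\mu_{k-1}$ is attained. Lemma \ref{add}, with $|y|$ large, gives $\mu_k>\mu_{k-1}+m_0$. By \eqref{key}, for all $z\in\cK_k$ and all $j$,
\[
\big(\mu(z)-\mu_{k-1}-m_0\big)+c\,e_j(z)^2\le h(x_j)\le C\alpha .
\]
Thus $\mu_k<\infty$, and along a maximizing sequence each $h(x_j)$ eventually stays above a positive number. Since $h$ vanishes at infinity, the sequence is bounded. By upper semicontinuity, $\mu_k$ is attained. At a maximal $z$ the bracket is positive, which proves \eqref{close}.
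\end{proof}

\section{Existence of solutions}\label{S5}

We first show that, for small $\alpha$, a maximal configuration is interior to $\cK_k$ and its minimizer stays away from the upper obstacle. We then show that the penalty vanishes.

\subsection{Behavior of maximal configurations for \texorpdfstring{$K$}{K} near 1}

\begin{lemma}\label{interior}
For small $\alpha$, every maximal $z\in\cK_k$ satisfies
\[
|t_j-1|<\tau,\qquad|x_i-x_j|>2R-\e>R+r\quad(i\ne j),\qquad u_z\le W_z+\e/2 .
\]
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{close}. For the second, \eqref{close} gives
\[
\|w_iw_j(w_i-w_j)\|_2\le w(0)\big(e_i(z)+e_j(z)\big)\le C\sqrt\alpha .
\]
The left side is a continuous function of $|x_i-x_j|$. It is positive on $[R+r,2R-\e]$ by Lemma \ref{ground}(i), so this interval is excluded for small $\alpha$.

For the third, write $u=u_z$ and define $r_1\in(r,R)$ by $w(r_1)=\e/4$. Let $|y-x_j|\le r_1$ and $0<s\le(R-r_1)/2$. Then $w_j\ge c$ on $B(y,s)$. The mean value inequality for $-\Delta u\le C$, together with \eqref{close}, yields
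\[
u(y)\le\frac1{|B_s|}\int_{B(y,s)}u+Cs^2\le w_j(y)+Cs+Cs^{-N/2}\sqrt\alpha .
\]
Choosing first $s$ and then $\alpha$ small, we get $u\le w_j+\e/4$ on $\overline{B(x_j,r_1)}$. In particular $u\le\e/2$ on the boundary of each of these balls. Outside their union, $u$ is subharmonic and has bounded support by Lemma \ref{sub}. The maximum principle gives $u\le\e/2$ there.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proposition}\label{solve}
For small $\alpha$ and every maximal $z\in\cK_k$, the function $u=u_z$ solves \eqref{eq}.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We show that the smooth function $\tilde z\mapsto P_{\tilde z}(u)$ is stationary at $z$. Let $\tilde z$ be so close to $z$ that $\tilde z\in\cK_k$ and $\|W_{\tilde z}-W_z\|_\infty\le\e/2$; this is possible by Lemma \ref{interior}. Put $\phi=u_{\tilde z}-u$. Since $u\le W_z+\e/2$, we have $u\in\cC_{\tilde z}$ and $u+\phi/2\in\cC_z$. The latter gives $J_z'(u)\phi\ge0$. As $\rho$ is smooth,
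\[
J_{\tilde z}'(u)\phi\ge\big(P_{\tilde z}'(u)-P_z'(u)\big)\phi\ge-A|\tilde z-z|\,\|\phi\|_2
\]
with $A$ independent of $\tilde z$. By maximality and \eqref{sc},
\[
J_z(u)\ge\mu(\tilde z)\ge J_{\tilde z}(u)-A|\tilde z-z|\,\|\phi\|_2+c\|\phi\|_2^2\ge J_{\tilde z}(u)-\frac{A^2}{4c}|\tilde z-z|^2 .
\]
Thus $P_{\tilde z}(u)\le P_z(u)+O(|\tilde z-z|^2)$ in a full neighborhood of $z$, which proves the claim.

\textbf{Step 2.} We show that $P_z(u)=0$. Let $U=\rho*u$. Stationarity in $t_j$ gives $U(x_j)=\ell t_j$, because $\ell\ne0$. Stationarity in $x_j$ then gives $D^2U(x_j)\nabla U(x_j)=0$. Since $w_j\ge\delta$ on $D_j$, \eqref{close} implies $\|u-w_j\|_{L^2(D_j)}\le C\sqrt\alpha$. By radial symmetry,
\[
D^2U(x_j)=D^2(\rho*w)(0)+O(\sqrt\alpha)=\frac1N\Big(\int\rho\Delta w\Big)\mathrm{Id}+O(\sqrt\alpha).
\]
By \eqref{choice}, this matrix is invertible for small $\alpha$. Hence $\nabla U(x_j)=0$ for all $j$, and $P_z(u)=0$.

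\textbf{Step 3.} Let $\psi\in C_0^\infty(\R^N)$. For small $s\in\R$, the function $v=|u+s\psi|$ lies in $\cC_z$ by Lemma \ref{interior}. Since $|v-u|\le|s\psi|$ and $P_z(u)=0$, we have $P_z(v)=O(s^2)$. Therefore
\[
I(u+s\psi)=J_z(v)-P_z(v)\ge I(u)-O(s^2),
\]
and so $I'(u)\psi=0$. As $u$ has compact support, it solves \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\e$ in \eqref{eps} so small that $\e\le\eta$ and $d\le\eta$. Let $z\in\cK_k$ be maximal and let $u=u_z$. For small $\alpha$, $u$ solves \eqref{eq}, and Lemmas \ref{sub} and \ref{interior} give all of \eqref{shape} except the lower bound for $u$.

We have $0\le u\le C$, and $\Delta u=u^{q-1}-Ku$ is bounded in $L^p$ on unit balls. Interior $L^p$ estimates \cite[Chapter 9]{GT} and the Sobolev embedding, with $p>N/2$, give
\begin{equation}\label{holder}
\sup_y\|u\|_{W^{2,p}(B(y,1))}+\|u\|_{C^{\theta}(\R^N)}\le C
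\end{equation}
for some $\theta=\theta(N,p)\in(0,1)$. If $u(y)<w_j(y)-\e$ for some $y$ and $j$, then $w_j\ge w_j-u\ge\e/2$ on a ball $B(y,c)$. This forces $e_j(z)\ge c$, which contradicts \eqref{close} for small $\alpha$. Hence $u\ge W_z-\e$. None of the thresholds for $\alpha$ depends on $k$, and we take $\alpha_\eta$ to be the least of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\alpha_0=\alpha_\eta$ with $\eta=\min\{R,w(0)/2\}$. By \eqref{shape}, the solution with $k$ bumps satisfies
\[
k\int_{B_{R/2}}(w-\eta)^+\le\int u<\infty .
\]
So infinitely many of these solutions are distinct.
\end{proof}

\section{Solutions with infinitely many bumps}\label{S6}

It remains to let $k\to\infty$. Keep $\e$ and $\alpha_\eta$ as in the proof of Theorem \ref{T2}. For each $k$ choose a maximal $z_k\in\cK_k$, with its centers numbered so that $|x_1^k|\le\dots\le|x_k^k|$. The next lemma prevents the bumps from escaping to infinity.

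\begin{lemma}\label{dense}
If $y$ is remote, then $\overline{B(y,2R_1)}$ contains a center of $z_k$ for all large $k$.
\end{lemma}

\begin{proof}
Suppose the ball contains no center of $z_k$. Remove the $j$th bump and append $(1,y)$. By Lemma \ref{add}, maximality and Lemma \ref{remove},
\[
\mu(z_k^j)+m_0+\gamma(y)\le\mu_k\le\mu(z_k^j)+m_0+h(x_j^k).
\]
So all $k$ centers lie in the bounded set $\{h\ge\gamma(y)\}$. They are at least $R$ apart, and this bounds $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Applying Lemma \ref{dense} to $j$ disjoint balls shows that $(x_j^k)_{k\ge j}$ is bounded for each $j$. By \eqref{holder} and a diagonal argument, along a subsequence $x_j^k\to x_j$ for every $j$, and $u_{z_k}\to u$ locally uniformly and weakly in $W^{2,p}_{loc}$. The limit is nonnegative, lies in $W^{2,p}_{loc}\subset H^1_{loc}$, and solves the differential equation. Since the centers are at least $R$ apart, $|x_j^k|\to\infty$ as $j\to\infty$, uniformly in $k\ge j$. On any compact set only boundedly many indices $j$ therefore matter, and \eqref{shape} passes to the limit.
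\end{proof}

\appendix
\section{Two known properties of the ground state}

We recall proofs of parts (iii) and (iv) of Lemma \ref{ground}. The radial step of the second proof adapts an argument for superlinear ground states from \cite{CGNT}.

\begin{proof}[Proof of {\rm(iii)}]
Let $\lambda$ be the infimum of $\|\nabla u\|_2^2-\|u\|_2^2$ over $u\in X_q$ with $\|u\|_q=1$. Dilations show that $\lambda<0$. The Gagliardo--Nirenberg inequality shows that $\lambda$ is finite and that minimizing sequences are bounded. After symmetrization, such a sequence is radially nonincreasing and bounded by $C|x|^{-N/q}$, so it is precompact in $L^2$. A limit $u$ satisfies $\|u\|_q\le1$ and
\[
\lambda\|u\|_q^2\le\|\nabla u\|_2^2-\|u\|_2^2\le\lambda .
\]
Thus $u$ is a minimizer, and $-\Delta u-u=\lambda u^{q-1}$. A positive multiple of $u$ is a ground state of \eqref{lim}, and so equals $w$. Finally, $\|\nabla w\|_2^2-\|w\|_2^2=-\|w\|_q^q$ gives $\lambda=-\|w\|_q^{q-2}$.
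\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
We use Lemma \ref{second}, whose proof does not rely on (iv). Let $\cL=-\Delta+V-1$, and let $\phi\in\cH$ solve $\cL\phi=0$. By density, $Q(\phi,\cdot)=0$ on $\cH$. The functions $w$, $\partial_iw$ and $x\cdot\nabla w$ lie in $\cH$ by \eqref{neg}, and
\[
\cL w=(q-2)w^{q-1},\qquad\cL\partial_iw=0,\qquad\cL(x\cdot\nabla w)=2(w-w^{q-1}).
\]
Hence every solution in $\cH$ is orthogonal in $L^2$ to $w$ and $w^{q-1}$. Since $\|w\|_2^2>\|w\|_q^q$, we have $w(0)>1$, so $D^2w(0)$ is a nonzero multiple of the identity. Subtracting a suitable $a\cdot\nabla w$, we may assume $\nabla\phi(0)=0$. We must show that $\phi=0$.

For a unit vector $\nu$, let $\phi_\nu$ be the odd part of $\phi$ under reflection in $\nu^\perp$, and let $\psi=|\phi_\nu|\operatorname{sgn}(x\cdot\nu)$. Then $\psi\in\cH$, $Q(\psi,\psi)=0$ and $\int w^{q-1}\psi=0$, so $\cL\psi=0$ by Lemma \ref{second}. As $\psi\ge0$ in a half ball and $\psi=o(|x|)$ at the origin, Hopf's lemma gives $\psi=0$. Thus $\phi$ is radial.

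Suppose $\phi\ne0$ and $\phi$ vanishes at two radii $0<s_1<s_2<R$. Some nontrivial combination $\psi$ of $\phi\mathbf 1_{B_{s_1}}$ and $\phi\mathbf 1_{B_{s_2}\setminus B_{s_1}}$ is orthogonal to $w^{q-1}$, and it satisfies $Q(\psi,\psi)=0$. By Lemma \ref{second}, $\cL\psi=0$. Since $\psi=0$ for $|x|>s_2$, uniqueness for the radial ODE gives $\psi=0$ and then $\phi=0$, a contradiction. So $\phi$, being orthogonal to $w$, changes sign at exactly one radius $s$. But $w-w(s)^{2-q}w^{q-1}$ also changes sign exactly at $s$ and is orthogonal to $\phi$. This is impossible, so $\phi=0$.
\end{proof}

\end{document}
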